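\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\e}{\epsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}

\title{A Short Proof of the Variety Theorem for Quantitative Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $c$-variety theorem of Mardare, Panangaden and Plotkin characterizes, by
closure properties, the classes of quantitative algebras defined by Horn
clauses whose hypotheses are fewer than $c$ equations between variables. We
give a direct proof that constructs one product, one subalgebra and one map.
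For $c=1$ and $c=\aleph_1$ it gives the theorem as originally stated. For
$c=\aleph_0$ it gives the theorem for finitary signatures and real indices,
and we show that the statement is false if either condition is dropped. The
same construction yields a corrected theorem for $c=\aleph_0$ that needs
neither condition.
\end{abstract}

\maketitle

\section{Introduction}

Quantitative algebras are algebras on metric spaces with non-expansive
operations. Mardare, Panangaden and Plotkin introduced them in \cite{MPP16} as
a setting for the metric semantics of probabilistic computation, together with
a logic in which $s=_\e t$ says that $s$ and $t$ are at most $\e$ apart. Their
examples call for \emph{basic} conditional equations, that is, Horn clauses
whose hypotheses relate variables only.

The \emph{$c$-variety theorem} of \cite{MPP17} is the counterpart of Birkhoff's
theorem \cite{Bir35} for such axioms. It states, for
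$c\in\{1,\aleph_0,\aleph_1\}$, that a class is definable by basic equations
with fewer than $c$ hypotheses exactly when it is closed under subalgebras,
products and $c$-reflexive homomorphic images. A surjection is $c$-reflexive if
each subspace of its image with fewer than $c$ points lifts isometrically. The
difficulty is to build a single surjection that provides all these lifts.

The argument in \cite{MPP17} goes through a canonical model, indexed by
pseudometrics on terms, and a weak universality theorem. Hino \cite{Hin16}
treats $c=1$ using free algebras. The simplest route to the other cases that we
know is due to Milius and Urbat \cite{MU19}, and is extended to relational
structures in \cite{JMU24}. It is an instance of a categorical variety theorem,
and in concrete terms it has three stages. One covers the given algebra by a
free algebra over a \emph{clustered} space, a disjoint union of small metric
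spaces. One runs Birkhoff's argument on the quotients of this cover, which
gives axioms with large, clustered sets of hypotheses. Finally, one cuts these
sets down to obtain basic equations.

Our proof needs no cover, no free quantitative algebra, no quotient
construction and no second kind of axiom. For each basic equation that fails in
the given algebra, we choose a counterexample in the class. In the product of
these counterexamples we keep the tuples that agree with some term at all
coordinates with enough hypotheses, and we send such a tuple to the value of
the term. The remaining coordinates are unconstrained. Making them constant
produces the isometric lifts. The whole argument is Lemma~\ref{main}, and it
uses no earlier result.

The ingredients are classical. Taking the elements of an algebra as variables
goes back to Birkhoff. Indexing a product by small pieces of a diagram is
familiar from Mal'cev's quasivariety theorem (see \cite[Chapter~V]{BS81}).
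Tuples with prescribed eventual behaviour are the usual means of showing that
varieties are closed under direct limits \cite{Gra79}. Kawase \cite{Kaw23} and
Rosick\'y and Tendas \cite[Section~6]{RT23} use this device to replace closure
under directed colimits by closure under pure quotients, which are close
relatives of $c$-reflexive images. Our contribution is to apply it directly to
the counterexamples, so that no intermediate algebra has to be built.

We obtain the cases $c=1$ and $c=\aleph_1$ in the full generality of
\cite{MPP17}, with countable arities and rational indices $\e$. We do not
obtain the case $c=\aleph_0$ in that generality, because it is false. It holds
for finitary signatures when real indices are allowed, and
Section~\ref{finitary} shows that both conditions are necessary; we have not
found these counterexamples in the literature. That section also characterizes
the classes defined with finitely many hypotheses in the original setting. Thus
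each case of the theorem is either proved, or refuted and corrected.

\section{Preliminaries on Quantitative Algebras}

This section fixes notation; the notions are those of \cite{MPP17}. Throughout,
$\Omega$ is a set of function symbols of finite or countable arity, and $c$ is
one of $1,\aleph_0,\aleph_1$.

\subsection{Quantitative Algebras}

A \emph{quantitative algebra} $\A$ is an $\Omega$-algebra on a possibly empty
set $A$, with a metric $d:A\times A\to[0,\infty]$ such that each operation is
non-expansive for the supremum metric on its arguments. \emph{Homomorphisms}
are the non-expansive $\Omega$-homomorphisms. \emph{Subalgebras} carry the
induced metric. \emph{Products} carry the coordinatewise operations and the
supremum metric, and the empty product has one point.

\begin{defi}[$c$-Variety]
A surjective homomorphism $h:\B\to\A$ is \emph{$c$-reflexive} if, for each
$Y\subseteq A$ with $|Y|<c$, it maps some subset of $B$ isometrically onto $Y$.
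We then call $\A$ a \emph{$c$-reflexive image} of $\B$. A \emph{$c$-variety} is
a class of quantitative algebras closed under subalgebras, products and
$c$-reflexive images.
\end{defi}

\subsection{Basic Equations and their Semantics}

Let $\T X$ be the $\Omega$-algebra of terms over a set $X$ of variables. An
\emph{equation} has the form $s=_\e t$, with $s,t\in\T X$ and an \emph{index}
$\e\geq0$. Indices are rational in \cite{MPP17} and real in \cite{MU19}. Unless
we say otherwise, either convention may be used.

An \emph{assignment} in $\A$ is a map $\alpha:X\to A$, identified with its
homomorphic extension to $\T X$. It \emph{satisfies} $s=_\e t$ if
$d(\alpha(s),\alpha(t))\leq\e$.

\begin{defi}[$c$-Basic Equational Class]
A \emph{$c$-basic equation} is an expression $\Gamma\vdash s=_\e t$, where
$\Gamma$ is a set of fewer than $c$ equations between variables. It
\emph{holds} in $\A$ if every assignment in $\A$ that satisfies $\Gamma$
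satisfies $s=_\e t$. A \emph{$c$-basic equational class} is the class of all
models of a set of $c$-basic equations.
\end{defi}

For $c=1,\aleph_0,\aleph_1$ we also say \emph{unconditional},
\emph{finitary-basic} and \emph{basic}, respectively. A $c$-basic equation
contains only countably many variables, so it can be renamed into a fixed
countably infinite set. We may therefore take variables from any set we like.

\section{The Variety Theorem}

We first check that $c$-basic equations are preserved by the three closure
operations, and then give the construction that proves the converse.

\subsection{Closure Properties}

\begin{lem}\label{closure}
Every $c$-basic equational class is a $c$-variety.
\end{lem}

\begin{proof}
An assignment in a subalgebra satisfies the same equations as it does in the
ambient algebra. An assignment in a product satisfies an equation iff all its
projections do. This settles subalgebras and products.

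Let $h:\B\to\A$ be $c$-reflexive, let the $c$-basic equation
$\Gamma\vdash s=_\e t$ hold in $\B$, and let $\alpha$ be an assignment in $\A$
satisfying $\Gamma$. The variables of $\Gamma$ take fewer than $c$ values. Lift
these values isometrically, and lift the values of the other variables
arbitrarily. The resulting assignment $\beta$ in $\B$ satisfies $\Gamma$, and
$h\circ\beta=\alpha$. Hence
$d(\alpha(s),\alpha(t))\leq d(\beta(s),\beta(t))\leq\e$.
\end{proof}

\subsection{The Product of Counterexamples}

We use the elements of an algebra $\A$ as variables, and write $\ol t\in A$ for
the value of $t\in\T A$ under the identity assignment. A \emph{diagram} of $\A$
is a set of equations $a=_\delta a'$ with $a,a'\in A$ and $d(a,a')\leq\delta$.
It is \emph{small} if it has fewer than $c$ members.

The following assumption is vacuous for $c=1$ and for $c=\aleph_1$.
\begin{equation}\label{star}\tag{$*$}
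\text{If $c=\aleph_0$, then all arities are finite and real indices are allowed.}
\end{equation}

\begin{lem}\label{main}
Assume \eqref{star}. Let $\K$ be a class of quantitative algebras, and suppose
that every $c$-basic equation holding throughout $\K$ holds in $\A$. Then $\A$
is a $c$-reflexive image of a subalgebra of a product of members of $\K$.
\end{lem}

\begin{proof}
Let $I$ be the set of all $c$-basic equations
$i=(\Gamma_i\vdash s_i=_{\e_i}t_i)$ over $A$ such that $\Gamma_i$ is a small
diagram and $d(\ol{s_i},\ol{t_i})>\e_i$. Each $i\in I$ fails in $\A$, hence in
some $\B_i\in\K$. Choose an assignment $\beta_i:\T A\to B_i$ that satisfies
$\Gamma_i$ and has $d(\beta_i(s_i),\beta_i(t_i))>\e_i$.

Say that $b\in\prod_{i\in I}B_i$ \emph{follows} the term $t$ \emph{beyond} the
small diagram $\Gamma$ if
\[
b_i=\beta_i(t)\quad\text{whenever }\Gamma_i\supseteq\Gamma .
\]
Let $S$ be the set of those $b$ that follow some term $t$ beyond some small
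diagram, and define $h:S\to A$ by $h(b)=\ol t$.

\emph{Step 1: $h$ is well defined and non-expansive.}
Let $b$ follow $s$ beyond $\Gamma$, and let $b'$ follow $t$ beyond $\Gamma'$.
For any index $\e<d(\ol s,\ol t)$, the equation
$i=(\Gamma\cup\Gamma'\vdash s=_\e t)$ belongs to $I$, so
\[
d(b,b')\geq d(b_i,b'_i)=d(\beta_i(s),\beta_i(t))>\e .
\]
Hence $d(\ol s,\ol t)\leq d(b,b')$. In particular, $b=b'$ implies
$\ol s=\ol t$.

\emph{Step 2: $S$ is a subalgebra and $h$ is a homomorphism.}
Let $f\in\Omega$ have arity $|J|$, and let $b^j$ follow $t^j$ beyond $\Gamma^j$
for each $j\in J$. The diagram $\bigcup_j\Gamma^j$ is small: it is empty if
$c=1$, and otherwise $|J|<c$. Since each $\beta_i$ preserves $f$, the tuple
$f((b^j)_j)$ follows the term $f((t^j)_j)$ beyond this diagram. So it lies in
$S$, and $h$ sends it to $f((h(b^j))_j)$.

\emph{Step 3: $h$ is surjective and $c$-reflexive.}
Given a small diagram $\Gamma$, define $\sigma:A\to S$ by
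\[
\sigma(a)_i=
\begin{cases}
\beta_i(a) & \text{if }\Gamma_i\supseteq\Gamma,\\
\beta_i(s_i) & \text{otherwise.}
\end{cases}
\]
The tuple $\sigma(a)$ follows the variable $a$ beyond $\Gamma$, so
$h\circ\sigma=\id_A$. Moreover $\sigma$ satisfies $\Gamma$, because each of its
coordinates is either a map $\beta_i$ that satisfies $\Gamma$ or a constant
map.

Now let $Y\subseteq A$ with $|Y|<c$. Take for $\Gamma$ the true equations
$a=_\delta a'$ with $a,a'\in Y$, using all rational $\delta$ if $c=\aleph_1$,
and only $\delta=d(a,a')<\infty$ if $c=\aleph_0$. If $c=1$, both $Y$ and
$\Gamma$ are empty. Then $\Gamma$ is small, and $\sigma$ is non-expansive on
$Y$. As $h$ is non-expansive too, it maps $\sigma(Y)$ isometrically onto $Y$.
\end{proof}

\subsection{Variety Theorem}

\begin{thm}[$c$-Variety Theorem]\label{variety}
Under \eqref{star}, a class $\K$ of quantitative algebras is a $c$-basic
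equational class iff it is a $c$-variety. Explicitly:
\begin{enumerate}
\item $\K$ is an unconditional equational class iff it is closed under
subalgebras, products and homomorphic images;
\item for finitary $\Omega$ and real indices, $\K$ is a finitary-basic
equational class iff it is an $\aleph_0$-variety;
\item $\K$ is a basic equational class iff it is an $\aleph_1$-variety.
\end{enumerate}
\end{thm}

\begin{proof}
($\Longrightarrow$): This is Lemma~\ref{closure}.

($\Longleftarrow$): By Lemma~\ref{main}, a $c$-variety contains every model of
the $c$-basic equations that hold in it. So these equations define it.
\end{proof}

The statement in \cite{MPP17} has a side condition $c\leq r(\K)$, where $r(\K)$
depends on the sizes of the members of $\K$ and equals $\aleph_1$ if one of
them is infinite. We have not needed it.

\section{The Case of Finitely Many Hypotheses}\label{finitary}

In this section $c=\aleph_0$ and we drop \eqref{star}. That assumption was used
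twice: in Step~2, to keep a union of finite diagrams finite, and at the end of
Step~3, to describe a finite metric space by a finite diagram. We show what
remains true without it, and then that neither use can be avoided.

\subsection{Lifting Finite Diagrams}

A diagram $\Gamma$ of $\A$ \emph{lifts along} a homomorphism $h:\B\to\A$ if some
map $\sigma:A\to B$ satisfies $\Gamma$ and has $h\circ\sigma=\id_A$.

\begin{thm}[Finitary-Basic Classes]\label{repair}
Allow countable arities and either convention on indices. A class $\K$ is a
finitary-basic equational class iff it is closed under subalgebras and products
and has the following property.
\begin{enumerate}
\item[(L)] If each finite diagram of $\A$ lifts along some homomorphism from a
member of $\K$ to $\A$, then $\A\in\K$.
\end{enumerate}
\end{thm}

\begin{proof}
($\Longrightarrow$): By Lemma~\ref{closure}, only (L) needs proof. Let $\A$ be
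as in (L), let $\Delta\vdash s=_\e t$ be a finitary-basic axiom of $\K$, and let
$\alpha$ be an assignment in $\A$ satisfying $\Delta$. Replacing each variable
$x$ in $\Delta$ by $\alpha(x)$ gives a finite diagram. It lifts along some
$h:\B\to\A$ with $\B\in\K$, say by $\sigma$. The assignment
$\beta(x)=\sigma(\alpha(x))$ satisfies $\Delta$, hence $s=_\e t$. So does
$\alpha=h\circ\beta$.

($\Longleftarrow$): Let $\A$ be a model of the finitary-basic equations holding
in $\K$, and define $S$ and $h$ as in Lemma~\ref{main}. Step~1 and the first
paragraph of Step~3 do not use \eqref{star}. Fix a finite diagram $\Gamma$, and
let $S_\Gamma\subseteq S$ consist of the tuples that follow some term beyond
$\Gamma$. Step~2, with every $\Gamma^j$ equal to $\Gamma$, shows that
$S_\Gamma$ is a subalgebra of the product and that $h$ is a homomorphism on it.
Thus $S_\Gamma\in\K$. The map $\sigma$ of Step~3 takes its values in
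$S_\Gamma$, so $\Gamma$ lifts along $h|_{S_\Gamma}$. By (L), $\A\in\K$.
\end{proof}

\subsection{Two Counterexamples}

Each of the following classes is an $\aleph_0$-variety that violates (L), and
so is not a finitary-basic equational class. Both have infinite members, so
they meet the side condition of \cite{MPP17}.

\begin{exa}[Rational Indices]\label{rational}
Let $\Omega$ be empty and allow only rational indices. Let $\K$ be the class of
metric spaces in which distinct points are more than $\sqrt2$ apart. With real
indices it is defined by $\{x=_{\sqrt2}y\}\vdash x=_0y$. The closure conditions
do not mention indices, so $\K$ is an $\aleph_0$-variety by
Lemma~\ref{closure}.

Let $\A_r$ be the space $\{0,1\}$ with $d(0,1)=r$. In a finite diagram of
$\A_{\sqrt2}$, every equation between distinct points has a rational index,
which is therefore strictly larger than $\sqrt2$. So the diagram lifts along
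the identity $\A_r\to\A_{\sqrt2}$ for some $r>\sqrt2$. Since $\A_r\in\K$ and
$\A_{\sqrt2}\notin\K$, property (L) fails.
\end{exa}

\begin{exa}[Infinite Arity]\label{arity}
Let $\Omega$ consist of one symbol $f$ of countably infinite arity, with either
convention on indices. Let $\K$ be defined by
\[
\{x_n=_1y_n\mid n\in\N\}\vdash f((x_n)_n)=_0f((y_n)_n).
\]
It is closed under subalgebras and products by Lemma~\ref{closure} for
$\aleph_1$. It is also closed under $\aleph_0$-reflexive images: the pairs
$\{x_n,y_n\}$ are disjoint, so the values of each pair can be lifted
isometrically, independently of the others.

For a sequence $u$ in $\N$, put $f(u)=0$ if $u$ is bounded and $f(u)=1$
otherwise. Let $\A$ be this algebra on $\N$ with all non-zero distances equal
to $1$. For $m\geq1$, let $\A_m$ be the same algebra with distinct points at
distance $1$ if both are at most $m$, and at distance $2$ otherwise. In each
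case $f$ is non-expansive, since its two values are at distance $1$ and
distinct sequences are at distance at least $1$.

The sequences $(0,0,0,\dots)$ and $(0,1,2,\dots)$ show that $\A\notin\K$. On
the other hand $\A_m\in\K$. Indeed, if $d(u_n,v_n)\leq1$ in $\A_m$, then
$u_n=v_n$ or $u_n,v_n\leq m$; when this holds for all $n$, the sequence $u$ is
bounded iff $v$ is. A finite diagram of $\A$ lifts along the identity
$\A_m\to\A$ as soon as $m$ bounds the points that occur in it. So (L) fails.
\end{exa}

\textbf{Earlier statements.} The step of \cite[Section~3.3]{MPP17} that fails
is the claim that a $c$-reflexive homomorphism from the canonical model remains
$c$-reflexive on the subalgebra formed by the images of terms. For the class of
all metric spaces, that subalgebra has no distances other than $0$ and
$\infty$. The theorem of Milius and Urbat \cite[Theorem~B.19]{MU19} is not
affected. It characterizes $\aleph_0$-varieties by clustered equations with
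real indices, and the axioms in both examples are of this kind. Their result
keeps the closure conditions and enlarges the syntax, whereas
Theorem~\ref{repair} keeps the syntax and strengthens the closure conditions.

\section{Conclusions}

The $c$-variety theorem follows from a single construction inside a product of
counterexamples. The construction also shows why the case $c=\aleph_0$ requires
finite arities and real indices, and what replaces it without them. The
non-expansiveness of the operations played no part in the proofs of
Theorems~\ref{variety} and~\ref{repair}, so they also hold for algebras on
metric spaces with arbitrary operations. We have not considered the separate
quasivariety theorem of \cite{MPP17}, in which hypotheses may relate arbitrary
terms.

\end{document}
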